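\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{kaledin}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

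\title{A short proof of the symplectic McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

Let a finite group $G\subset SL(V)$ act on a complex vector space $V$ of
dimension $n$, and let $\pi:Y\to X=V/G$ be a crepant resolution. For $n=2$
the exceptional curves of $\pi$ give a basis of the second homology of $Y$,
and there are as many of them as there are non-trivial conjugacy classes in
$G$. This is one form of McKay's correspondence \cite{M}. Y.~Ito and M.~Reid
\cite{IR} explained it by means of valuations and extended it to $n=3$.

For general $n$, Reid \cite{R} proposed to build a basis of the homology of
$Y$ from certain subvarieties $Z_g\subset Y$, the centers of the monomial
valuations attached to the elements $g\in G$. The predicted Betti numbers were
confirmed by V.~Batyrev \cite{Ba} and by J.~Denef and F.~Loeser \cite{DL}. For
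symplectic groups, D.~Kaledin proved that the cycles themselves are the right
ones.

\begin{kaledin}[Kaledin \cite{K2}]
If $G\subset Sp(V)$, then $\codim Z_g=\age(g)$, and the classes $[Z_g]$, one
for each conjugacy class, are a basis of the rational Borel--Moore homology
of $Y$.
\end{kaledin}

Later work describes the cohomology ring \cite{GK} and the derived category
\cite{BK} of $Y$. For the basis of cycles, however, subsequent accounts such as
\cite{Fu} and \cite{MR} refer to \cite{K2}, and we know of no other proof. That
proof has three main ingredients.
\begin{itemize}
\item A theorem imported from \cite{K1}: the map $\pi$ is semismall, and it is
\'etale locally trivial over the strata of $X$.
\item A study of valuations, including their extension to differential forms,
an extremal property of monomial valuations, and a computation of ramification
indices.
\item A splitting of $R\pi_*\Q$ into intersection complexes, obtained from a
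semisimplicity statement for perverse sheaves or from the Decomposition
Theorem.
\end{itemize}

We give a proof which uses none of the three. The first two are replaced by one
estimate for a Jacobian determinant. Semismallness comes out of this estimate,
and local triviality is not needed. The third is replaced by a dimension count
in two long exact sequences. Apart from basic algebraic geometry, we quote only
the conjugacy of valuations in a Galois extension and the textbook facts about
sheaves listed in Subsection~\ref{facts}.

With no extra work, the argument proves more (Theorem~\ref{main}). It allows
coefficients in $\Z[1/|G|]$. It also uses the symplectic form only through the
identity $\age(g)=\age(g^{-1})$, so it applies to $G\subset SO(V)$ as well.

\bigskip

\noindent
There are four sections.
\begin{itemize}
\item Section~1 contains the Jacobian estimate.
\item Section~2 defines the cycles $Z_g$ and states the theorem.
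\item Section~3 shows that $\pi$ is semismall and that the $Z_g$ are exactly
its maximal cycles.
\item Section~4 shows that their classes are a basis.
\end{itemize}

\subsection*{The idea of the proof, and its sources.}
Take any irreducible subvariety $Z\subset Y$ of codimension $c$, and shrink a
small piece of $Y$ towards $Z$ by a factor $t$. Volumes are multiplied by about
$t^c$. Now lift the picture to $V$. As $t$ goes around $0$, the lift changes by
an element $g\in G$, and this forces its Jacobian to be divisible by
$t^{\age(g)}$. Since $\pi$ is crepant, the two volumes agree. The resulting
inequality gives semismallness, with equality only if $Z=Z_g$. The same
computation, read from $V$ to $Y$, shows that equality holds for every $Z_g$.
Finally, the cycles $Z_g$ define a morphism from an explicit complex of sheaves
to $R\pi_*\Q$. At a general point of its support, the cone of this morphism
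vanishes both in high and in low degrees, so it is zero.

The route from conjugacy classes to homology through maximal cycles is
Kaledin's, and so is the idea of comparing discrepancies on $V$ and on $Y$. The
monodromy element is the inertia generator of \cite{IR}. Writing an arc in
$V/G$ with fractional powers of $t$, so that the age appears in a Jacobian, is
the basic device of \cite{DL}. Lemma~\ref{jac} is an elementary version of a
standard bound for log discrepancies; compare \cite[\S2]{K2} and
\cite[\S5]{JM}. The morphism in Section~4 follows M.~de~Cataldo and
L.~Migliorini. They prove that such a morphism is invertible for Hilbert schemes
of surfaces by means of Nakajima's operators \cite{CM1}, and for a large class
of semismall maps by means of the Decomposition Theorem \cite{CM2}. Parity
arguments are also well known, see \cite[\S4]{K2} and \cite{JMW}. Our
contribution is to apply the estimate to \emph{every} subvariety of $Y$, and to
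check the invertibility of the morphism directly.

\section{Orders of vanishing}

\subsection{Conventions.}
We work over $\C$ (see Remark~\ref{fields} for other fields). Valuations are
real-valued and trivial on $\C$, and the trivial valuation is allowed. The
\emph{center} of a valuation of $\C(Y)$ on a variety $Y$ is the closure of the
point whose local ring is dominated by the valuation ring. There is at most one
such point. We will use one fact from valuation theory \cite[II.9.1]{N}: if
$L/K$ is a finite Galois extension, then two valuations of $L$ which agree on
$K$ differ by an element of the Galois group.

Given rational weights $b=(b_1,\dots,b_n)$ with $b_j\geq0$ and a non-zero power
series $P(x_1,\dots,x_n)$, let $\wt_b(P)$ be the least value of $\sum b_jk_j$
over the monomials $x_1^{k_1}\cdots x_n^{k_n}$ occurring in $P$.

Let $Z$ be an irreducible closed subvariety of codimension $c$ in a smooth
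$n$-dimensional variety $Y$. The order of vanishing along $Z$ is a valuation
$\ord_Z$ with center $Z$. An \emph{adapted chart} is a coordinate polydisc in
$Y$, centered at a smooth point of $Z$, in which $Z$ is given by
$y_1=\dots=y_c=0$. In such a chart, the order $\ord_Z$ of a regular function is
its $\wt_b$ for $b=(1,\dots,1,0,\dots,0)$, with $c$ ones.

\subsection{A Jacobian estimate.}
Let $B\subset\C^n$ be a ball with coordinates $u$, and let $\Delta$ be a disc
around $0$ with coordinate $t$. For a function holomorphic in $u$ and in a root
of $t$, denote by $\ord_t$ the least exponent of $t$ whose coefficient is not
identically zero on $B$.

\begin{lemma}\label{jac}
Let $f:B\times\Delta\to\C^n$ be holomorphic, and let $\rho$ be the generic rank
of the map $f(\cdot,0)$. For rational weights $b_j\geq 0$, put
$F=(t^{b_1}f_1,\dots,t^{b_n}f_n)$.
\begin{enumerate}
\item We have $\ord_t\det(\partial F/\partial u)\geq\sum b_j+n-\rho$.
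\item If $\rho=n$, then $\ord_tP(F)=\wt_b(P)$ for every non-zero power series
$P$ which converges on a polydisc (possibly $\C^n$) containing the values
of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant equals $t^{\sum b_j}\det(\partial f/\partial u)$. Fix $u$. At
$t=0$ the matrix $\partial f/\partial u$ has rank at most $\rho$, so constant
row operations make $n-\rho$ of its rows divisible by $t$. This proves (i).

Let $P_0$ be the part of $P$ of lowest weight $\beta=\wt_b(P)$. Then
$$
P(F)=t^\beta P_0(f(u,0))+\text{higher powers of }t.
$$
If $\rho=n$, the image of $f(\cdot,0)$ contains an open set, on which $P_0$
cannot vanish identically. This proves (ii).
\end{proof}

\section{Monomial valuations and their centers}

\subsection{The setting.}
From now on, $G\subset SL(V)$ is a finite group, $n=\dim V$, and
$q:V\to X=V/G$ is the quotient map. Let $\pi:Y\to X$ be a proper birational
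morphism with $Y$ smooth. Fix a non-zero $h\in\C[X]$ such that, over
$X^\circ=\{h\neq0\}$, the map $q$ is an unramified covering and $\pi$ is an
isomorphism. Fix a constant volume form $\Omega_V$ on $V$. We assume that $\pi$
is \emph{crepant}: there is a nowhere vanishing regular $n$-form $\Omega_Y$ on
$Y$ which induces the same form on $X^\circ$ as $\Omega_V$ does.

Given $g\in G$, choose linear coordinates $x_1,\dots,x_n$ in which $g$ is
diagonal, and write its eigenvalues as $\exp(2\pi\sqrt{-1}\,a_j)$ with
$0\leq a_j<1$. The \emph{age} of $g$ is the integer $\age(g)=\sum a_j$. Let
$V^g$ be the fixed subspace, and let $\pr_g:V\to V^g$ be the projection along
the other eigenspaces. Clearly $\age(g)+\age(g^{-1})=\codim V^g$. If
$G\subset Sp(V)$ or $G\subset SO(V)$, then $g$ and $g^{-1}$ have the same
eigenvalues, and therefore
\begin{equation}\label{HL}
2\age(g)=\codim V^g\qquad\text{for all }g\in G.
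\end{equation}
This is known as the hard Lefschetz condition \cite{Fe}, \cite{BGr}; the case
$n=3$ is studied in \cite{BGh}.

\subsection{The cycles $Z_g$.}
The \emph{monomial valuation} $v_g$ of $\C(V)$ is given on polynomials by
$$
v_g(P)=\wt_a(P)=\ord_tP(t^{a_1}x_1,\dots,t^{a_n}x_n).
$$
It does not depend on the choice of the diagonalizing coordinates.

\begin{lemma}\label{conj}
The valuations $v_g$ and $v_{g'}$ agree on $\C(X)$ if and only if $g$ and $g'$
are conjugate in $G$.
\end{lemma}

\begin{proof}
The $G$-translates of $v_g$ are the valuations $v_{\sigma g\sigma^{-1}}$,
$\sigma\in G$. Since $\C(V)/\C(X)$ is Galois with group $G$, it suffices to show
that $v_g=v_{g'}$ on $\C(V)$ implies $g=g'$. Filter the space $V^*$ of linear
functions by the values of this valuation. Both $g$ and $g'$ preserve the
filtration, and both act by pullback on the graded piece of degree $a$ as
$\exp(2\pi\sqrt{-1}\,a)$. So $g^{-1}g'$ is unipotent. Being of finite order, it
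is trivial.
\end{proof}

Every monomial of a $G$-invariant polynomial is $g$-invariant, hence has
integral weight. Therefore
$$
\phi:V\times\C\to X,\qquad \phi(x,t)=q(t^{a_1}x_1,\dots,t^{a_n}x_n)
$$
is a well-defined dominant morphism, and $v_g=\ord_t\circ\,\phi^*$ on $\C(X)$.
Since $\pi$ is proper, the rational map $\psi=\pi^{-1}\circ\phi$ is defined at
the generic point of the divisor $t=0$. Write $\psi_t=\psi(\cdot,t)$.

\begin{defn}
The cycle $Z_g\subset Y$ is the closure of the image of the rational map
$\psi_0$. In other words, it is the center on $Y$ of the restriction of $v_g$
to $\C(X)=\C(Y)$.
\end{defn}

By Lemma~\ref{conj}, $Z_g$ depends only on the conjugacy class of $g$. For
$g=1$ it is $Y$. From the formula for $\phi$ we get
\begin{equation}\label{image}
\pi\circ\psi_0=q\circ\pr_g,\qquad\text{hence}\qquad\pi(Z_g)=q(V^g).
\end{equation}
By crepancy we also have
\begin{equation}\label{volume}
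\psi_t^*\Omega_Y=t^{\age(g)}\Omega_V,
\end{equation}
first on a dense open subset of $V\times\C$, and then by continuity wherever
$\psi$ is defined.

\subsection{The main theorem.}
Let $\Lambda$ be either $\Q$ or $\Z[1/|G|]$. All homology and cohomology groups
have coefficients in $\Lambda$, and $H^\BM$ stands for Borel--Moore homology.

\begin{theorem}\label{main}
Assume that $G\subset Sp(V)$ or, more generally, that \eqref{HL} holds. Then
$\codim Z_g=\age(g)$ for all $g\in G$. As $g$ runs over representatives of the
conjugacy classes, the classes $[Z_g]$ form a basis of the $\Lambda$-module
$H^\BM_*(Y)$.
\end{theorem}

For $G\subset Sp(V)$ and $\Lambda=\Q$ this is the theorem of \cite{K2}. There
the cycles are indexed by embeddings $\mu_r\to G$; our $g$ is the image of
$\exp(-2\pi\sqrt{-1}/r)$. The valuations of \cite{K2} are positive multiples of
ours, so they have the same centers. We assume \eqref{HL} in the rest of the
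paper.

\section{Maximal cycles in a crepant resolution}

\subsection{From subvarieties to group elements.}
As in \cite{K2}, an irreducible closed subvariety $Z\subset Y$ is a
\emph{maximal cycle} if $2\codim Z=\codim\pi(Z)$.

\begin{prop}\label{semismall}
Every irreducible closed subvariety $Z\subset Y$ satisfies
$$
2\codim Z\geq\codim\pi(Z).
$$
If $Z$ is a maximal cycle, then $Z=Z_g$ for some $g\in G$.
\end{prop}

\begin{proof}
Let $c=\codim Z$. In a chart adapted to $Z$, put
$$
\gamma_t(u)=\gamma(u,t)=(tu_1,\dots,tu_c,u_{c+1},\dots,u_n).
$$
Write $h\circ\pi\circ\gamma=t^kh_1(u,t)$ with $h_1(\cdot,0)\not\equiv0$, and
choose a small ball $B$ and a small disc $\Delta$ so that $h_1$ has no zeros on
$B\times\Delta$. Then $\pi\circ\gamma$ maps $B\times(\Delta\setminus0)$ into
$X^\circ$. So it lifts to a multivalued holomorphic map $F$ with values in $V$,
and one positive turn around $t=0$ changes $F$ into $gF$ for some $g\in G$.

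Use coordinates on $V$ which diagonalize $g$. The functions $f_j=t^{-a_j}F_j$
are single-valued. Since $q$ is proper, $F$ is locally bounded near $t=0$, so
that $f_j=O(|t|^{-a_j})$. As $a_j<1$, the $f_j$ extend holomorphically to
$B\times\Delta$, and we are in the situation of Lemma~\ref{jac} with $b=a$. By
crepancy, $F(\cdot,t)^*\Omega_V=\gamma_t^*\Omega_Y$, and this form has order
exactly $c$ in $t$. Hence
\begin{equation}\label{key}
c\geq\age(g)+n-\rho,
\end{equation}
where $\rho$ is the generic rank of $f(\cdot,0)$.

As $t\to0$, the map $F$ tends to $F_0=\pr_g\circ f(\cdot,0)$, so
$q\circ F_0=\pi\circ\gamma_0$. This has two consequences. First, the image of
$\gamma_0$ is Zariski dense in $Z$. Thus $\pi(Z)\subset q(V^g)$, and
$$
\delta=\dim V^g-\dim\pi(Z)\geq0.
$$
Second, $F_0:B\to V^g$ takes values in $q^{-1}(\pi(Z))$, so its rank is at most
$\dim\pi(Z)$. Thus $\rho\leq\dim\pi(Z)+\codim V^g=n-\delta$. Now \eqref{key} and
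\eqref{HL} give
$$
2c\geq\codim V^g+2\delta=\codim\pi(Z)+\delta\geq\codim\pi(Z).
$$

If $Z$ is maximal, then $\delta=0$ and $c=\age(g)$, so $\rho=n$ by \eqref{key}.
By Lemma~\ref{jac}~(ii), every non-zero $P\in\C[X]=\C[V]^G$ satisfies
$$
\ord_Z(P\circ\pi)=\ord_t(P\circ\pi\circ\gamma)=\ord_tP(F)=v_g(P).
$$
So $\ord_Z=v_g$ on $\C(X)$. Taking centers, we get $Z=Z_g$.
\end{proof}

\subsection{From group elements to maximal cycles.}
We now apply the same lemma with the roles of $V$ and $Y$ exchanged.

\begin{prop}\label{bijection}
For every $g\in G$ we have $\codim Z_g=\age(g)$, and $v_g=\ord_{Z_g}$ on
$\C(X)$. The map $g\mapsto Z_g$ is a bijection from the conjugacy classes of $G$
to the maximal cycles in $Y$.
\end{prop}

\begin{proof}
Let $c=\codim Z_g$. By \eqref{image} and \eqref{HL} we have
$\codim\pi(Z_g)=2\age(g)$, so $c\geq\age(g)$ by Proposition~\ref{semismall}.

For a general $x\in V$, the map $\psi$ is regular at $(x,0)$ and sends it to a
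smooth point of $Z_g$. In an adapted chart at this point, we have
$$
\psi=(tf_1,\dots,tf_c,f_{c+1},\dots,f_n)
$$
with $f$ holomorphic near $(x,0)$. By \eqref{volume} and Lemma~\ref{jac}~(i),
$\age(g)\geq c+n-\rho$, where $\rho$ is the generic rank of $f(\cdot,0)$.
Therefore $c=\age(g)$ and $\rho=n$. The first equality says that $Z_g$ is
maximal. The second gives, by Lemma~\ref{jac}~(ii),
$$
v_g(P)=\ord_t(P\circ\pi\circ\psi)=\ord_{Z_g}(P\circ\pi),\qquad 0\neq P\in\C[X].
$$
Thus $Z_g$ determines $v_g$ on $\C(X)$, and the map $g\mapsto Z_g$ is injective
on conjugacy classes by Lemma~\ref{conj}. It is surjective by
Proposition~\ref{semismall}.
\end{proof}

\subsection{The base of a maximal cycle.}
Let $\nu_g:\widetilde Z_g\to Z_g\subset Y$ be the normalization, and let
$$
\widetilde Z_g\xrightarrow{\ p_g\ }T_g\xrightarrow{\ \eta_g\ }X
$$
be the Stein factorization of $\pi\circ\nu_g$. The map $p_g$ is proper and
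surjective with connected fibers, and $\eta_g$ is finite with image $q(V^g)$.

\begin{lemma}\label{stein}
As a variety over $X$, $T_g$ is isomorphic to $V^g/\Gamma$ for some subgroup
$\Gamma\subset G$ preserving $V^g$.
\end{lemma}

\begin{proof}
Let $K$ be the function field of $q(V^g)$, and let $L$ be its algebraic closure
in $\C(Z_g)$. Then $T_g$ is the normalization of $q(V^g)$ in $L$. By
\eqref{image}, $\psi_0^*$ is a $K$-embedding of $\C(Z_g)$ into $\C(V)$, which is
purely transcendental over $\C(V^g)$. Hence $K\subset L\subset\C(V^g)$.

Let $N=\{\sigma\in G\mid\sigma V^g=V^g\}$. The $G$-orbit of a general point of
$V^g$ meets $V^g$ in a single $N$-orbit, so $K=\C(V^g)^N$. By Galois theory,
$L=\C(V^g)^\Gamma$ for a subgroup $\Gamma\subset N$. Since $V^g/\Gamma$ is
normal and finite over $q(V^g)$, it is $T_g$.
\end{proof}

\section{The homology basis}

\subsection{Standard facts.}\label{facts}
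We use the classical topology and the following facts, for which see
\cite[\S\S2.6, 8.3]{CG} and \cite[Chapters 2--4]{Di}.
\begin{itemize}
\item[(T1)] If $W$ is an analytic space of dimension at most $d$, then
$H^\BM_j(W)=0$ for $j>2d$. If the $d$-dimensional irreducible components of $W$
are finite in number, their classes are a basis of $H^\BM_{2d}(W)$.
\item[(T2)] If $W$ is a closed analytic subset of a complex manifold $M$ of
dimension $d$, then the cohomology with supports $H^j_W(M)$ is
$H^\BM_{2d-j}(W)$.
\item[(T3)] If $\nu:W\to Y$ is a finite morphism from an irreducible variety of
dimension $n-c$, then the fundamental class $[W]$ defines a Gysin morphism
$\nu_*\Lambda\to\Lambda[2c]$ in the derived category of sheaves on $Y$. Over any
open set, and with any supports, it acts on cohomology by
$\alpha\mapsto\nu_*(\alpha\cap[W])$.
\item[(T4)] The derived direct image of the constant sheaf under a proper
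algebraic map is algebraically constructible, and its stalks compute the
cohomology of the fibers. The cone of a morphism of constructible complexes is
constructible.
\end{itemize}

\subsection{The direct image.}
From now on, $g$ runs over representatives of the conjugacy classes, and
$c_g=\age(g)$. Thus $Z_g$ has codimension $c_g$, while $V^g$ and
$\pi(Z_g)=q(V^g)$ have codimension $2c_g$. Pullback along $p_g$, followed by the
Gysin morphism, gives
$$
\eta_{g*}\Lambda\longrightarrow R(\eta_g\circ p_g)_*\Lambda
=R\pi_*\nu_{g*}\Lambda\longrightarrow R\pi_*\Lambda[2c_g].
$$
Shifting and summing over $g$, we obtain a morphism
$$
\Phi:\cA\to\cB,\qquad
\cA=\bigoplus_g\eta_{g*}\Lambda[-2c_g],\qquad\cB=R\pi_*\Lambda.
$$

\begin{prop}\label{iso}
The morphism $\Phi$ is an isomorphism in the derived category.
\end{prop}

\begin{proof}
Suppose that its cone $\cC$ is not zero. Let $S$ be an irreducible component of
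the closure of the support of $\cC$. Put $m=\codim S$, and let $e$ be the
largest even integer with $e\leq m$. Take a general point $x\in S$, so that
$\cC_x\neq0$. We can choose an open neighborhood $U\subset X$ of $x$ such that
$D=U\cap S$ is a ball and the following conditions hold.
\begin{itemize}
\item[(a)] The cohomology sheaves of $\cC$ vanish on $U\setminus D$ and are
constant on $D$.
\item[(b)] If $q(V^g)$ meets $U$, then it contains $S$, and
$D_g=V^g\cap q^{-1}(D)$ is a finite disjoint union of copies of $D$.
\item[(c)] Each irreducible component of $\pi^{-1}(S)$ which meets
$\pi^{-1}(U)$ maps onto $S$.
\end{itemize}
Here (a) uses constructibility, and (b) uses that a finite map to $S$ is a
covering over a dense open subset. We discard those $g$ for which $q(V^g)$ does
not meet $U$. The remaining ones satisfy $2c_g\leq e$ by (b). By (c) and
Proposition~\ref{semismall}, and because $x$ is general,
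\begin{equation}\label{dims}
\dim\pi^{-1}(D)\leq n-m/2,\qquad\dim\pi^{-1}(x)\leq m/2.
\end{equation}
By (a) we have
$$
H^j(\cC_x)=H^j(U,\cC)=H^j_D(U,\cC).
$$
We get a contradiction by showing that the left-hand side vanishes for $j>e$
and the right-hand side vanishes for $j\leq e$.

\smallskip\noindent
\emph{High degrees.} The stalk $\cA_x$ lives in the degrees $2c_g\leq e$. The
stalk $\cB_x$ computes $H^*(\pi^{-1}(x))$, and $2\dim\pi^{-1}(x)\leq e$ by
\eqref{dims}. The long exact sequence of stalks gives $H^j(\cC_x)=0$ for $j>e$.

\smallskip\noindent
\emph{Low degrees.} By the long exact sequence of cohomology with supports in
$D$, it suffices to show that $H^{e+1}_D(U,\cA)=0$ and that
$$
\Phi^j:H^j_D(U,\cA)\to H^j_D(U,\cB)
$$
is bijective for $j\leq e$.

By (T2), the target of $\Phi^j$ is $H^\BM_{2n-j}(\pi^{-1}(D))$. It vanishes for
$j<m$ by \eqref{dims} and (T1).

As for the source, Lemma~\ref{stein} and averaging over $\Gamma$ show that
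$\eta_{g*}\Lambda$ is a direct summand of $(q|_{V^g})_*\Lambda$. So the $g$-th
term of $H^j_D(U,\cA)$ is a direct summand of
$$
H^{j-2c_g}_{D_g}\bigl(V^g\cap q^{-1}(U)\bigr)=H^\BM_{2n-2c_g-j}(D_g),
$$
where we used (T2) and $\dim V^g=n-2c_g$. Since $D_g$ is a disjoint union of
balls of complex dimension $n-m$, this group vanishes unless $j=2(m-c_g)$. This
number is even and at least $m$. In particular, $H^{e+1}_D(U,\cA)=0$, and both
sides of $\Phi^j$ vanish for $j<m$.

The only case left is $j=e=m$. Here $g$ contributes only if $2c_g=m$, that is,
if $\pi(Z_g)=S$. For such $g$, the sheaf $\eta_{g*}\Lambda$ is supported on $S$,
so the contribution is $H^0(\eta_g^{-1}(U))$. Since $p_g$ is proper and
surjective with connected fibers, the connected components of $\eta_g^{-1}(U)$
correspond to those of its preimage in $\widetilde Z_g$. This preimage is the
normalization of the analytic space $Z_g\cap\pi^{-1}(U)$, so its connected
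components correspond to the irreducible components of that space. By (T3),
$\Phi^m$ sends the characteristic function of a connected component to the class
of the corresponding irreducible component.

By (c) and Proposition~\ref{bijection}, the cycles $Z_g$ with $\pi(Z_g)=S$ are
exactly the irreducible components of $\pi^{-1}(S)$ which have dimension $n-m/2$
and meet $\pi^{-1}(U)$, each listed once. So $\Phi^m$ maps a basis of its source
bijectively to the set of classes of the $(n-m/2)$-dimensional irreducible
components of $\pi^{-1}(D)$. By (T1), this is a basis of the target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The codimension of $Z_g$ was found in Proposition~\ref{bijection}. Taking global
cohomology in Proposition~\ref{iso}, we get an isomorphism
$$
\bigoplus_gH^{*-2c_g}(T_g)\xrightarrow{\ \sim\ }H^*(Y)=H^\BM_{2n-*}(Y).
$$
Each $T_g=V^g/\Gamma$ is a cone, hence contractible. So the left-hand side is
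free on the elements $1\in H^0(T_g)$, and by (T3) their images are the classes
$[Z_g]$.
\end{proof}

\begin{remark}
One cannot take $\Lambda=\Z$. For $\C^2/\{\pm1\}$ the exceptional curve has
self-intersection $-2$, and its class is twice a generator of $H_2^\BM(Y,\Z)$.
\end{remark}

\begin{remark}\label{fields}
Over any algebraically closed field of characteristic $0$, Theorem~\ref{main}
holds for \'etale Borel--Moore homology with coefficients in $\Q_\ell$, the
cycles being indexed by conjugacy classes of embeddings $\mu_r\to G$. Indeed,
the data are defined over a countable algebraically closed subfield, which
embeds into $\C$. The cycles $Z_g$, the \'etale homology and the cycle classes
are compatible with extensions of algebraically closed fields, and over $\C$ the
comparison theorem applies.
\end{remark}

\end{document}
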